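\documentclass[11pt]{amsart}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\sm}{\smallsetminus}
\newcommand{\bs}{\mathbin{\natural}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ends}{Ends}
\DeclareMathOperator{\Acc}{Acc}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorintro}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{mquestion}{Motivating Question}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{Dense finitely generated subgroups of big mapping class groups}
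\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which stable infinite-type surfaces have a mapping class group with a dense finitely generated subgroup. With no stability or tameness hypothesis, we show that such a subgroup exists whenever the mapping class group is generated by a coarsely bounded set. For the surface with $n\geq 2$ ends, all accumulated by genus, the least number of topological generators is two if $n\neq 3$ and three if $n=3$. This proves and sharpens a conjecture of Altun\"oz, Bellek, G\"ul, Pamuk and Y{\i}ld{\i}z.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is finite generation for mapping class groups of infinite-type surfaces. Surfaces are connected and orientable, and have no boundary unless we say otherwise.

The mapping class group of a finite-type surface is finitely generated, and for a closed surface two elements suffice \cite{Waj}. If $S$ has infinite type, then $\Map(S)$ is uncountable. It is, however, a Polish group, and it may be \emph{topologically finitely generated}, meaning that some finitely generated subgroup is dense. Such subgroups have been built by hand for particular surfaces (see \S\ref{sec:context}).

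\begin{mquestion}
For which infinite-type surfaces $S$ is $\Map(S)$ topologically finitely generated?
\end{mquestion}

We answer this for all \emph{stable} surfaces, in the sense of Mann--Rafi \cite{MR} (see \S\ref{sec:ends}). For ends $z$ and $w$, write $z\preceq w$ if $w$ lies in the closure of the $\Map(S)$-orbit of $z$. Let $\Acc(x)$ be the set of ends whose orbit has $x$ as an accumulation point, and put $\Acc(M)=\bigcup_{x\in M}\Acc(x)$. A set $J$ of ends is \emph{finitely dominated} if there is a finite set $F\subset J$ such that each $z\in J$ satisfies $z\preceq w$ for some $w\in F$.

\begin{mthm}
Let $S$ be a stable infinite-type surface. Then $\Map(S)$ is topologically finitely generated if and only if both of the following hold.
\begin{enumerate}[(I)]
\item For every partition $M_1\sqcup M_2$ of the set of $\preceq$-maximal ends, $\Acc(M_1)\cap\Acc(M_2)$ is finitely dominated.
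\item For every planar maximal end $x$, either $\Acc(x)$ is finitely dominated, or $S$ has genus zero and at most one end lies outside $\Acc(x)\cup\{x\}$.
\end{enumerate}
\end{mthm}

The space $\omega^\alpha n+1$ has $n$ maximal points, and for each of them $\Acc(x)$ consists of the points of Cantor--Bendixson rank less than $\alpha$. This set is finitely dominated exactly when $\alpha$ is zero or a successor, which gives:

\begin{Cor}
Let $S$ be an infinite-type surface with $\Ends(S)\cong\omega^\alpha n+1$.
\begin{enumerate}
\item If $S$ has finite genus $g$, then $\Map(S)$ is topologically finitely generated if and only if $\alpha$ is a successor or $(g,n)=(0,1)$.
\item If all ends are accumulated by genus, then $\Map(S)$ is topologically finitely generated if and only if $\alpha$ is zero or a successor, or $n=1$.
\end{enumerate}
\end{Cor}

\subsection{Motivation and context}\label{sec:context}

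Patel--Vlamis \cite{PV} showed that pure mapping class groups are topologically generated by Dehn twists and handle shifts; see \cite{AV} for a survey. For some surfaces with a periodic or self-similar structure, asymptotically rigid homeomorphisms give finitely generated groups containing all compactly supported classes \cite{FK, ABKL}. Baik \cite{Baik} studied the related problem of topological normal generation.

The closest earlier work is that of Altun\"oz--Bellek--G\"ul--Pamuk--Y{\i}ld{\i}z \cite{ABGPY} on the surface $S(n)$ with $n$ ends, all accumulated by genus. They found three topological generators for $n\geq 8$ and four for $3\leq n\leq 7$, and they also treated $n=1,2$. They conjectured that three suffice for every $n\geq 2$ \cite[Remark 1.1]{ABGPY}.

A different substitute for finite generation is generation by a coarsely bounded (CB) set, in the sense of Rosendal \cite{Ros}. Mann--Rafi \cite{MR} classified the locally CB mapping class groups and, under a tameness hypothesis, the CB generated ones. Condition (I) is a version of their requirement that the end space have finite rank and not be of limit type. The Main Theorem does not assume that $\Map(S)$ is locally CB. For example, the group of the once-punctured Loch Ness monster is topologically finitely generated although it is not locally CB. In this generality the second obstruction (II) appears.

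\subsection{Discussion of results}

Call $S$ \emph{piecewise self-similar} if $\Ends(S)$ is a finite disjoint union of self-similar clopen sets. This includes all stable surfaces and all surfaces with locally CB mapping class group (Lemma \ref{lem:piecewise}). The Main Theorem rests on the following local statement.

\begin{theorintro}\label{thm:local}
If $S$ is piecewise self-similar, then $\Map(S)$ has a topologically finitely generated open subgroup. Consequently, $\Map(S)$ is topologically finitely generated if and only if it is not the union of an increasing sequence of proper open subgroups.
\end{theorintro}

This determines the relation between the two substitutes for finite generation on every surface.

\begin{theorintro}\label{thm:cb}
For any infinite-type surface $S$, the group $\Map(S)$ is CB generated if and only if it is locally CB and topologically finitely generated.
\end{theorintro}

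Finally, we prove the conjecture of \cite{ABGPY} in its sharp form.

\begin{theorintro}\label{thm:rank}
Let $n\geq 2$. The least number of topological generators of $\Map(S(n))$ is two if $n\neq 3$, and three if $n=3$.
\end{theorintro}

\begin{Rem}
Our results do not decide the question for surfaces that are not piecewise self-similar. Such surfaces are unstable and their mapping class groups are not locally CB.
\end{Rem}

\subsection{Outline}

In \S\ref{sec:conventions} we fix notation and recall pushing maps and flux, and in \S\ref{sec:ends} we collect what we need about ends. In \S\ref{sec:necessity} we build a chain of open subgroups whenever (I) or (II) fails.

We prove Theorems \ref{thm:local} and \ref{thm:cb} in \S\ref{sec:local}. The point is that subsurfaces near a self-similar end can be moved arbitrarily far into that end, so one homeomorphism can store countably many others. In \S\ref{sec:sufficiency} we finish the proof of the Main Theorem, and in \S\ref{sec:rank} we prove Theorem \ref{thm:rank}.

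\section{Conventions and standard definitions}\label{sec:conventions}

We write $G=\Map(S)$ for the group of isotopy classes of orientation-preserving homeomorphisms. For a compact subsurface $K$, let $U_K$ be the subgroup of classes with a representative fixing $K$ pointwise. These subgroups are open, have countable index, and form a neighborhood basis of the identity. For a subsurface $Y$, we write $\Map(Y)$ both for its mapping class group relative to $\partial Y$ and for the image of that group in $G$. The compactly supported classes form $\Map_c(Y)$, and $T_a$ is the Dehn twist about $a$.

Homeomorphisms between sets of ends are always required to match planar ends with planar ends and nonplanar ends with nonplanar ends. A \emph{copy} of a clopen set is a clopen set homeomorphic to it. We use the classification of surfaces with compact boundary \cite{Ric} freely, including the fact that every homeomorphism of the space of ends is induced by a homeomorphism of the surface.

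A \emph{piece} is a connected subsurface which is closed as a subset and whose boundary is one circle. Joining disjoint pieces $W$ and $W'$ by a band gives a piece $W\bs W'$.

\subsection{Pushing}

Let $W$ be a piece, or a boundary component of a compact surface. Replace or cap $W$ by a disk. Moving this disk around a loop gives a mapping class, the \emph{push} of $W$, defined up to powers of $T_{\partial W}$. For a simple loop it is $T_aT_{a'}^{-1}$, where $a$ and $a'$ are the parallel curves passing on the two sides of $W$ \cite[\S4.2]{FM}.

Let $\Gamma$ be a group of mapping classes containing $T_{\partial W}$. The loops whose pushes lie in $\Gamma$ form a subgroup $\Pi(W)$ of the fundamental group of the capped surface. It is invariant under the elements of $\Gamma$ that are the identity on $W$. We will use three facts.

\begin{enumerate}
\item[(P1)] Cap some boundary components of a compact surface $C$ to obtain $\widehat C$. The kernel of $\Map(C)\to\Map(\widehat C)$ is generated by the twists about those components and by their pushes.
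\item[(P2)] Let $D$ be a compact subsurface of positive genus, joined to $W$ by an arc ending on $\partial D$, with $\Map(D)\leq\Gamma$. If $\Pi(W)$ contains one nonseparating simple loop of $D$, then it contains $\pi_1(D)$.
\item[(P3)] Suppose that $a\in\Pi(W)$ and $b\in\Pi(W')$ are simple loops crossing exactly once. Then $\Pi(W)$ contains a loop that follows $a$ to the crossing, follows $b$ to $W'$, goes once around $W'$, and returns the same way.
\end{enumerate}

The first is the Birman exact sequence, applied repeatedly. For the second, nonseparating simple loops based at a boundary point generate $\pi_1(D)$, and up to inversion they form one $\Map(D)$-orbit. For the third, apply the push of $W'$ along $b$ to the loop $a$, and multiply by $a^{-1}$.

\begin{Lem}\label{lem:glue}
Suppose two disjoint separating curves cut a compact surface $C$ into $C'$, $O$ and $C''$, where $O$ has positive genus and its boundary consists of these two curves. Then $\Map(C)$ is generated by $\Map(C'\cup O)$ and $\Map(O\cup C'')$.
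\end{Lem}

\begin{proof}
Let $\Gamma$ be the group they generate, and cap all boundary components. The Lickorish curves \cite[\S4.4]{FM} can be drawn so that each lies in one of the two subsurfaces, so $\Gamma$ surjects onto $\Map(\widehat C)$. If $d$ is a component of $\partial C$ in $C'$, then $\Pi(d)$ contains the loops in $C'\cup O$. By (P2) it also contains those in $O\cup C''$, hence all loops. The case of $C''$ is symmetric, and (P1) finishes the proof.
\end{proof}

\subsection{Flux}

The following construction comes from \cite{APV}. Call a compact connected subsurface \emph{full} if its complementary regions are noncompact pieces. For pieces $P$ and $P'$ with the same ends, put
\[
\delta(P,P')=\genus(C\cap P)-\genus(C\cap P'),
\]
where $C$ is any full subsurface containing both boundaries. This is independent of $C$, additive, and $G$-invariant.

Let $K$ be full with complementary pieces $S_1,\dots,S_m$, and let $\Lambda\leq\Z^m$ be the lattice of vectors with coordinate sum zero. If $g$ permutes the sets $\Ends(S_i)$ by $\pi(g)$, its \emph{flux} $k(g)\in\Lambda$ has coordinates $\delta(gS_{\pi(g)^{-1}i},S_i)$. The map $g\mapsto(k(g),\pi(g))$ is a homomorphism to $\Lambda\rtimes\Sym(m)$ that vanishes on $U_K$. If $S_i$ and $S_j$ have infinite genus, a handle shift between them has flux $\pm(e_i-e_j)$.

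\begin{Lem}\label{lem:flux}
If $\pi(g)$ and $k(g)$ are trivial, then $g\in\Map_c(S)\,U_K$.
\end{Lem}

\begin{proof}
Choose a full subsurface $C$ containing $K\cup gK$ in its interior. The surfaces $C\cap S_i$ and $C\cap gS_i$ have the same genus and contain the same components of $\partial C$. So $g|_K$ extends to a homeomorphism of $C$ fixing $\partial C$.
\end{proof}

\section{Background on the space of ends}\label{sec:ends}

The notions in this section are due to Mann--Rafi \cite{MR}. We include short proofs of the statements in the form in which we use them.

A clopen set $A\subset\Ends(S)$ is \emph{self-similar} if, in every finite clopen partition of $A$, some part contains a copy of $A$. A clopen neighborhood $A$ of an end $x$ is \emph{stable} if every neighborhood of $x$ contains a copy of $A$. The surface is \emph{stable} if every end has a stable neighborhood. By compactness, a self-similar set is a stable neighborhood of one of its points.

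\begin{Def}
A point $x$ of a clopen set $A$ is a \emph{sink} of $A$ if, for every clopen $B\subset A\sm\{x\}$ and every neighborhood $V$ of $x$, there is a copy of $B$ in $V\sm\{x\}$.
\end{Def}

\begin{Lem}\label{lem:sink}
The set $A$ is a stable neighborhood of $x$ if and only if $x$ is a sink of $A$. In that case:
\begin{enumerate}
\item if $B$ is a copy of a clopen subset of $A\sm\{x\}$, then $(A\sqcup B,x)\cong(A,x)$;
\item if $V\subset A$ is a clopen neighborhood of $x$, then $(V,x)\cong(A,x)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Suppose $A$ is stable. Let $B\subset A\sm\{x\}$ be clopen and let $\phi(A)\subset V$ be a copy of $A$. If $x\notin\phi(B)$, we have the required copy of $B$. Otherwise $\phi(A\sm B)$ is a neighborhood of $\phi(x)$ missing $x$. It contains a copy of $A$, hence one of $B$.

Suppose $x$ is a sink. Every neighborhood of $x$ contains a sequence of disjoint copies of $B$ converging to $x$. Shifting this sequence proves (1), and taking $B=A\sm V$ proves (2). By (2), $A$ is stable.
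\end{proof}

\begin{Lem}\label{lem:piecewise}
If $S$ is stable, or if $\Map(S)$ is locally CB, then $S$ is piecewise self-similar.
\end{Lem}

\begin{proof}
In the stable case, cover $\Ends(S)$ by stable neighborhoods of finitely many distinct ends $x_i$. Refine the cover to a clopen partition in which the $i$-th part contains $x_i$, and apply Lemma \ref{lem:sink}(2).

If $\Map(S)$ is locally CB, then \cite[Theorem 1.4]{MR} gives a finite clopen partition of $\Ends(S)$ in which each part is self-similar or is a copy of a clopen subset of a self-similar part. If that subset contains the sink, it is self-similar. Otherwise the two parts can be merged, by Lemma \ref{lem:sink}(1).
\end{proof}

For a piecewise self-similar surface we fix a partition $\Ends(S)=A_1\sqcup\dots\sqcup A_m$ with sinks $x_i\in A_i$, and put $X=\{x_1,\dots,x_m\}$. We also fix disjoint pieces $S_i$ with $\Ends(S_i)=A_i$, each of genus zero or infinite genus, and let $K$ be the full subsurface they bound. Since nonplanar ends form a closed set, $S_i$ has genus zero exactly when $x_i$ is planar. Note that
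\[
\Acc(x_i)=G\cdot(A_i\sm\{x_i\})
\]
is open and invariant.

\subsection{Stable surfaces}\label{sec:stable}

Suppose $S$ is stable, and choose a stable neighborhood $B_w$ of each end $w$. The set $D(w)=\{z: z\preceq w\}$ equals $G\cdot B_w$. It is therefore open, and it lies in every open invariant set containing $w$. Thus every open invariant set is the union of an increasing sequence of finitely dominated open invariant subsets.

If $x_i\in\Acc(x_j)$ with $i\neq j$, then Lemma \ref{lem:sink} allows us to merge $A_i$ into $A_j$. We assume from now on that all such merges have been made. Then the orbit of $x_i$ lies in $A_i$ if $x_i\in\Acc(x_i)$, and lies in $X$ otherwise. Hence
\[
G_0=\{g\in G: g(x_i)\in A_i\text{ for all }i\}
\]
is a finite-index subgroup containing $U_K$. For $i\neq j$ and $T\subset\{1,\dots,m\}$, put
\[
I_{ij}=\Acc(x_i)\cap\Acc(x_j),\qquad J_T=\bigcup_{i\in T,\ j\notin T}I_{ij}.
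\]
If $g\in G_0$, then $A_i\cap gA_j$ contains neither $x_i$ nor $g(x_j)$. Therefore
\begin{equation}\label{eq:overlap}
A_i\cap gA_j\subset I_{ij}\sm X\qquad(g\in G_0,\ i\neq j).
\end{equation}

Each $x_i$ is maximal. Indeed, if $x_i\preceq z\in A_j$ and $z$ is not in the orbit of $x_i$, then $x_i\in\Acc(x_j)$, so $j=i$ and $z\preceq x_i$. Conversely, if $y\in A_j\sm\{x_j\}$ is maximal, then $y\preceq x_j\preceq y$, and so $\Acc(y)=\Acc(x_j)=D(x_j)$. For a partition of the maximal ends, $\Acc(M_1)\cap\Acc(M_2)$ is thus the union of some $J_T$ and finitely many sets $D(x_j)$, and each $J_T$ occurs exactly. We conclude that
\begin{itemize}
\item condition (I) holds if and only if every $J_T$ is finitely dominated, and
\item condition (II) need only be checked for $x\in X$.
\end{itemize}

\section{Groups with no dense finitely generated subgroup}\label{sec:necessity}

A topologically finitely generated group is not the union of an increasing sequence of proper open subgroups: one of them would contain the generators, and open subgroups are closed. Topological finite generation also passes to open subgroups of finite index. So, to prove that (I) and (II) are necessary, it is enough to find such a sequence in $G_0$.

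The use of a finite invariant family of closed sets of ends to produce unbounded actions goes back to \cite{DFV}. The first argument below is essentially the one that Mann--Rafi use for end spaces of limit type.

\begin{Prop}\label{prop:necessary}
Let $S$ be stable. If \textup{(I)} or \textup{(II)} fails, then $G_0$ is the union of an increasing sequence of proper open subgroups.
\end{Prop}

\begin{proof}
\emph{Case (I).} Suppose $J_T$ is not finitely dominated. It is then an increasing union of proper open invariant subsets $J^k$. Put $A=\bigcup_{i\in T}A_i$ and
\[
G^k=\{g\in G_0: gA\mathbin{\triangle}A\subset J^k\}.
\]
Since $J^k$ is invariant, this is a subgroup, and it contains $U_K$. By \eqref{eq:overlap}, $gA\mathbin{\triangle}A$ is a compact subset of $J_T$, so the $G^k$ exhaust $G_0$. A point of $J_T\sm J^k$ has translates in $A\sm X$ and in the complement of $A\cup X$. A mapping class that exchanges small neighborhoods of these translates and fixes all other ends lies in $G_0\sm G^k$.

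\emph{Case (II).} Suppose the condition fails at $x=x_i$, and write $\Acc(x)$ as an increasing union of proper open invariant subsets $J^k$. We have $x\notin\Acc(x)$, since otherwise $\Acc(x)=D(x)$. Hence $G_0$ fixes $x$.

The set $\Omega=\Acc(x)\cup\{x\}=\Acc(x)\cup A_i$ is an open $G_0$-invariant set of planar ends. Filling it in gives a surface $\widehat S=S\cup\Omega$, in which $S_i\cup A_i$ is a disk. The failure of (II) says that $\widehat S$ has positive genus or at least two ends, so it is not simply connected.

Choose a lift of this disk to the universal cover, and let $\widetilde A$ and $\widetilde x$ be the lifts of $A_i$ and $x$ in it. A representative of $g\in G_0$ extends to $\widehat S$ and has a unique lift $\widetilde g$ fixing $\widetilde x$. This defines an action of $G_0$ on the preimage of $\Omega$, in which $\widetilde A$ is compact and open. The set $\widetilde g\widetilde A\mathbin{\triangle}\widetilde A$ is compact and contains no lift of $x$, so it projects into some $J^k$.

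The elements for which it projects into a given $J^k$ form a subgroup $G^k\supset U_K$, and these subgroups exhaust $G_0$. To see that $G^k$ is proper, take a piece in $S_i$ that has an end in $\Acc(x)\sm J^k$ and does not have $x$ as an end. Its push along a loop that is nontrivial in $\pi_1(\widehat S)$ lies in $G_0\sm G^k$.
\end{proof}

\section{Theorems \ref{thm:local} and \ref{thm:cb}}\label{sec:local}

Throughout this section, $Y\subset S$ is a piece of genus zero or infinite genus, and $x$ is a sink of $A=\Ends(Y)$. We will prove:

\begin{Prop}\label{prop:piece}
There are seven elements of $\Map(Y)$ that generate a dense subgroup of it.
\end{Prop}

\subsection{A model}

Call a piece \emph{admissible} if it is homeomorphic to a piece of $Y$ that does not have $x$ as an end. There are countably many admissible homeomorphism types.

In the annulus $\{z\in\C:|z|\geq 1\}$, consider the rays $\rho=[1,\infty)$ and $\rho'=(-\infty,-1]$. Choose a locally finite family of disjoint disks missing the boundary and both rays. Replace each disk by an admissible piece, called a \emph{bead}, so that every admissible type occurs infinitely often on each side of the real axis.

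\begin{Lem}
The resulting surface is homeomorphic to $Y$, with $\infty$ corresponding to $x$.
\end{Lem}

\begin{proof}
Let $\Omega=A\sm\{x\}$, and let $\Omega'$ be the disjoint union of the end spaces of the beads. Placing disjoint copies of these end spaces closer and closer to $x$ gives $\Omega\cong\Omega'\sqcup\Omega''$ for some $\Omega''$. Every type occurs infinitely often and $\Omega$ is a countable disjoint union of compact clopen sets, so $\Omega'\cong\Omega'\sqcup\Omega'\cong\Omega'\sqcup\Omega$. Hence
\[
\Omega\cong\Omega'\sqcup\Omega'\sqcup\Omega''\cong\Omega'\sqcup\Omega\cong\Omega'.
\]
Pass to one-point compactifications. Either both surfaces have genus zero, or $x$ and $\infty$ are both accumulated by genus, so the classification of surfaces applies.
\end{proof}

We identify $Y$ with this model. Let $H(\rho)$ be the closure of the group of classes supported in a part of $Y\sm\rho$ on which $|z|$ is bounded, and define $H(\rho')$ similarly. The next lemma uses the standard construction of a cyclically dense conjugacy class (compare \cite{KR}).

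\begin{Lem}\label{lem:halfplane}
Each of $H(\rho)$ and $H(\rho')$ lies in the closure of a two-generated subgroup of $\Map(Y)$.
\end{Lem}

\begin{proof}
The annulus cut along $\rho$ is a closed half-plane. Choose coordinates $(u,v)$, $v\geq 0$, in which the beads sit at the integer points with $v\geq 2$ and each row consists of beads of one type. The map $(u,v)\mapsto(u+\min\{v,1\},v)$ then defines a homeomorphism $t$ of $Y$ fixing $\partial Y\cup\rho$.

Choose homeomorphisms $f_1,f_2,\dots$, each supported over a rectangle in $\{v\geq 1\}$, whose classes are dense in $H(\rho)$. Arrange that each term of the sequence is repeated infinitely often. For a rapidly increasing sequence $n_k$, the supports of the maps $t^{n_k}f_kt^{-n_k}$ lie in disjoint vertical strips, with gaps tending to infinity. Their product is a homeomorphism $b$. As $k\to\infty$ through the indices with $f_k=f$, the conjugates $t^{-n_k}bt^{n_k}$ eventually agree with $f$ on every compact set. Thus $H(\rho)\leq\overline{\langle t,b\rangle}$. The same argument applies to $\rho'$.
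\end{proof}

\subsection{Curves crossing the ray}

Let $\Gamma$ be the closure of the group generated by the four elements from Lemma \ref{lem:halfplane}, by $T_{\partial Y}$ and, if $Y$ has genus, by the twist about one nonseparating curve that crosses $\rho$ once.

A \emph{truncation} $Z$ is the part of $Y$ lying between $\partial Y$ and a curve $c$ of the annulus that misses the beads and crosses $\rho$ once. Removing a regular neighborhood of $\partial Z\cup\rho$ from $Z$ leaves an admissible piece $Z_0$, and $\Map(Z_0)\leq H(\rho)$.

We will twice use the following cancellation principle. Suppose a surface is cut in two ways, into parts $W,V$ and $W',V'$, with $W\cong W'$. The parts $V$ and $V'$ need not be homeomorphic. But once we add a copy of the ends and genus of $W$ to each, both have the ends and genus of the original surface. In our setting this can be done by enlarging a truncation to include one more bead of the appropriate type.

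\begin{Lem}\label{lem:twists}
If a simple closed curve $a\subset Y$ crosses $\rho$ exactly once, then $T_a\in\Gamma$.
\end{Lem}

\begin{proof}
Take a truncation $Z$ containing $a$, so that $a\cap Z_0$ is an arc. If $a$ is nonseparating, so is this arc. Any two such curves therefore differ by an element of $H(\rho)$, and one of the twists is a generator of $\Gamma$.

Otherwise $a$ separates $\partial Y$ from $x$. The region between $\partial Y$ and $a$, cut along $\rho$, is an admissible piece $W$. By the cancellation principle, the type of $W$ determines the $H(\rho)$-orbit of $a$. So it suffices to treat one curve for each admissible type.

Choose a simple loop $\gamma$ in the annulus that crosses each ray once. Arrange that it passes through beads $D_0$ and $E_0$ of type $W$, one on each side of the real axis, and that it meets or encloses no other bead. Outside $\gamma$, draw disjoint proper rays missing $\rho\cup\rho'$, through sequences $D_0,D_1,\dots$ and $E_0,E_1,\dots$ of beads of type $W$. Let $\sigma$ and $\sigma'$ slide these beads along the rays and along $\gamma$ as follows:
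\[
\sigma\colon\ \cdots\to D_1\to D_0\to E_0\to E_1\to\cdots,\qquad
\sigma'\colon\ \cdots\to E_1\to E_0\to D_0\to D_1\to\cdots.
\]
Here $\sigma$ uses the arc of $\gamma$ that misses $\rho$, and $\sigma'$ uses the arc that misses $\rho'$. Closing up the track of $\sigma$ by distant arcs disjoint from $\rho$ expresses $\sigma$ as a limit of cyclic slides of finitely many beads. Hence $\sigma\in H(\rho)$, and likewise $\sigma'\in H(\rho')$.

Under $\sigma'\sigma$, the bead $D_0$ travels once around $\gamma$. Every other bead in the two sequences takes one step along its ray and steps back. So $\sigma'\sigma$ is a push of $D_0$ around $\partial Y$. Up to inversion and powers of $T_{\partial D_0}$, it equals $T_aT_{\partial Y}^{-1}$ for a curve $a$ of the required type.
\end{proof}

\begin{Lem}\label{lem:truncation}
For every truncation $Z$, we have $\Map(Z)\leq\Gamma$.
\end{Lem}

\begin{proof}
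Let $f\in\Map(Z)$ and $\ell=\rho\cap Z$. Choose a compact connected subsurface $C\subset Z$ containing $Z\sm Z_0$ and $f(\ell)$. The arcs $\ell$ and $f(\ell)$ join the same two boundary components of $C$, so some $h\in\Map(C)$ takes $\ell$ to $f(\ell)$. Then $h^{-1}f\in\Map(Z_0)$, and it remains to show that $\Map(C)\leq\Gamma$.

Capping the outer boundary $c$ turns $C$ into $C\cap Z_0$ with a collar attached. By (P1), $\Map(C)$ is generated by $\Map(C\cap Z_0)$, the twist $T_c$, and the pushes of $c$. The relevant fundamental group is generated by simple loops meeting $\ell$ only at the base disk. The push along such a loop is a product of twists about curves that cross $\rho$ at most once. Now apply Lemma \ref{lem:twists}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:piece}]
Suppose that $f\in\Map(Y)$ fixes $x$, and let $Z$ be a truncation. Then $Z\cup f(Z)$ lies in a larger truncation $Z'$. By the cancellation principle, we may enlarge $Z'$ so that $Z'\sm Z$ and $Z'\sm f(Z)$ are homeomorphic. Then $f|_Z$ extends to an element of $\Map(Z')$. Since $\Gamma$ is closed, Lemma \ref{lem:truncation} shows that it contains the stabilizer of $x$ in $\Map(Y)$.

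This stabilizer is transitive on the other points of the orbit of $x$, because any two of them have small homeomorphic neighborhoods that can be exchanged. So if $\Map(Y)$ moves $x$, it is generated by the stabilizer and one more element.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The open subgroup $U_K$ is generated by the groups $\Map(S_i)$, so it is topologically finitely generated by Proposition \ref{prop:piece}. Let $g_1,g_2,\dots$ represent its cosets. If $G$ is not an increasing union of proper open subgroups, then $G=\langle U_K,g_1,\dots,g_k\rangle$ for some $k$. The converse was noted in \S\ref{sec:necessity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cb}]
We use two facts about Polish groups from \cite[Chapter 2]{Ros}. A CB generated group is locally CB. A CB set is contained, for every identity neighborhood $V$, in $(FV)^k$ for some finite set $F$ and some $k$.

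If $G$ is CB generated, then $S$ is piecewise self-similar by Lemma \ref{lem:piecewise}, and $G$ is generated by $U_K$ and a finite set. So $G$ is topologically finitely generated. Conversely, the union of a CB identity neighborhood and a finite topological generating set is a CB generating set.
\end{proof}

\section{The Main Theorem}\label{sec:sufficiency}

Let $S$ be stable and satisfy (I) and (II). We use the notation of \S\ref{sec:stable}. By the proof of Theorem \ref{thm:local}, it suffices to show that $G$ is generated by $U_K$ and finitely many further elements. We start with $\Gamma=U_K$ and add finitely many elements to $\Gamma$ in each of two steps. Note that $\Gamma$ is always open, hence closed.

Fix a finite set $F$ of ends such that $F\cap J_T$ dominates $J_T$ for every $T$, and $F\cap\Acc(x_i)$ dominates $\Acc(x_i)$ whenever that set is finitely dominated. Call a clopen set $V$ \emph{$w$-elementary} if it is a copy of a clopen subset of $B_w$. By Lemma \ref{lem:sink}, such a set satisfies
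\begin{equation}\label{eq:elementary}
V\cong B_w\qquad\text{or}\qquad V\sqcup B_w\cong B_w.
\end{equation}

\subsection{Ends}

\begin{Lem}\label{lem:partitions}
After adding finitely many elements to $\Gamma$, for every $g\in G_0$ there is $\gamma\in\Gamma$ with $\gamma A_i=gA_i$ for all $i$.
\end{Lem}

\begin{proof}
For each $i\neq j$ and $w\in F\cap I_{ij}$, choose a copy $B\subset A_i\sm X$ of $B_w$. By Lemma \ref{lem:sink}, there is a mapping class fixing $X$ pointwise that takes $A_i$ to $A_i\sm B$, takes $A_j$ to $A_j\cup B$, and preserves the other parts. Add these classes to $\Gamma$.

Let $\mathcal O$ be the orbit of the ordered partition $(A_1,\dots,A_m)$ under the elements of $\Gamma$ that fix $X$ pointwise. The elements of $\Map(S_i)$ fixing $x_i$ are transitive on the copies of $B_w$ in $A_i\sm\{x_i\}$. It follows that $\mathcal O$ is closed under transferring any copy of $B_w$ that misses $X$ between the $i$-th and $j$-th parts, in either direction. The same holds for every $w$-elementary set $V$ missing $X$. Indeed, in the second case of \eqref{eq:elementary} we can transfer $V$ together with a disjoint copy of $B_w$, and then send that copy back.

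Now let $z\in I_{ij}\sm X$. Form a graph on $\{1,\dots,m\}$ by joining $k$ to $l$ when $z\preceq w$ for some $w\in F\cap I_{kl}$. If $T$ contains $i$ but not $j$, then $z\in J_T$, so some edge leaves $T$. Hence there is a path from $i$ to $j$. All clopen subsets of a small neighborhood of $z$ are $w$-elementary for each of the ends $w$ used along this path, so they can be transferred from the $i$-th part to the $j$-th. By compactness, so can any clopen subset of $I_{ij}\sm X$ lying in the $i$-th part. By \eqref{eq:overlap}, finitely many such transfers take $(A_i)$ to $(gA_i)$.
\end{proof}

\subsection{Curves}

\begin{Lem}\label{lem:compact}
After adding finitely many elements, $\Gamma$ contains $\Map_c(S)$.
\end{Lem}

\begin{proof}
Enlarge $K$ to a full subsurface $K_1$ by adding, from each $S_i$ of infinite genus, a torus with two boundary components. Add generators of $\Map(K_1)$ to $\Gamma$.

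Call a planar sink $x_i$ \emph{ordinary} if $\Acc(x_i)$ is finitely dominated, and \emph{exceptional} otherwise. If there is an exceptional sink, then (II) implies that $S$ has genus zero and $m\leq 2$, since no other sink lies in $\Acc(x_i)$.

A \emph{small piece} is a piece $W\subset S_i\sm K_1$ that does not have $x_i$ as an end. When $x_i$ is ordinary, we also require $\Ends(W)$ to be $w$-elementary for some $w\in F\cap\Acc(x_i)$, and we call $W$ \emph{basic} if $\Ends(W)\cong B_w$. There are finitely many basic types. By \eqref{eq:elementary}, a small piece $W$ at an ordinary sink is basic, or else there is a basic piece $B$ such that $W\bs B$ is basic. By Lemma \ref{lem:sink}, $\Map(S_i)$ is transitive on pairs consisting of a small piece of a given type and an arc joining it to $\partial S_i$.

The group $\Pi(W)$ contains all loops in $S_i$, because $U_K\leq\Gamma$.

\textit{Claim 1: For every small piece $W\subset S_i$, the group $\Pi(W)$ contains $\pi_1(K_1)$.}

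If $x_i$ is nonplanar, this follows from (P2). If $x_i$ is exceptional, then $K_1$ is a disk or an annulus, and its fundamental group is generated by $\partial S_i$.

Suppose $x_i$ is ordinary. Add to $\Gamma$ the pushes of one basic piece of each type along a finite set of simple loops generating $\pi_1(K_1)$. This proves the claim for basic pieces. The push of $W\bs B$ along a simple loop is the product of the pushes of $W$ and $B$ along parallel loops, up to twists in $U_K$. So the claim for $W\bs B$ and $B$ implies it for $W$.

For small pieces $W\subset S_i$ and $W'\subset S_j$ with $i\neq j$, join $W$ to $W'$ by an arc that passes through $K_1$ once. Say that $W$ and $W'$ are \emph{linked} if $\Gamma$ contains the twist about the boundary of the resulting piece $W\bs W'$. This symmetric relation depends only on the two types, since $\Gamma$ contains $U_K$ and $\Map(K_1)$. It holds exactly when $\Pi(W)$ contains the corresponding loop around $W'$.

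\textit{Claim 2: After adding finitely many elements, any two such pieces are linked.}

If $S$ has positive genus, then so does $K_1$, and the claim follows from Claim 1 and (P3). So assume $S$ has genus zero. Since $\Pi(W)$ is a group, if $W$ is linked with $W'\bs B$ and with $B$, then it is linked with $W'$.

If $x_i$ and $x_j$ are ordinary, add the twists that link the finitely many pairs of basic types. Then apply the preceding observation in each variable in turn.

Otherwise $m=2$ and, say, $x_1$ is exceptional. By (II), $A_2\sm\{x_2\}\subset\Acc(x_1)$. So $\Acc(x_2)=I_{12}$, and $x_2$ is ordinary by (I). For each basic type $B$ in $S_2$, the end $x_1$ is a sink of $\Ends(S_1\bs B)$. By Proposition \ref{prop:piece}, we can include $\Map(S_1\bs B)$ in $\Gamma$ by adding seven elements. Every small piece of $S_1$ is then linked with every basic piece of $S_2$, and hence with every small piece of $S_2$. This proves the claim.

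Every compact subset of $S$ lies in a full subsurface $C\supset K_1$ whose complementary pieces are small, apart from one neighborhood of each $x_i$. Let $W\subset S_i$ be one of these small pieces, and let $j\neq i$. The group $\pi_1(C\cap S_j)$, based on $\partial S_j$, is generated by $\partial S_j$, simple loops around small pieces, and nonseparating simple loops. Loops of the first two kinds lie in $\Pi(W)$ by the claims. Those of the third kind are images under $\Map(S_j)$ of loops in $K_1$, so they also lie in $\Pi(W)$. Thus $\Gamma$ contains all pushes of $W$ in $C$.

Cap the boundaries of the small complementary pieces to obtain $\widehat C$. By (P1), $\Gamma$ contains the kernel of $\Map(C)\to\Map(\widehat C)$. By repeated use of Lemma \ref{lem:glue}, the images of $\Map(K_1)$ and of the groups $\Map(C\cap S_i)$ generate $\Map(\widehat C)$. Hence $\Map(C)\leq\Gamma$.
\end{proof}

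\begin{proof}[Proof of the Main Theorem]
Necessity is Proposition \ref{prop:necessary}. For sufficiency, take $\Gamma$ as in Lemmas \ref{lem:partitions} and \ref{lem:compact}. Add coset representatives for $G_0$ in $G$, and a handle shift between each pair of nonplanar sinks.

Let $g\in G$. After multiplying by an element of $\Gamma$, we may assume that $g$ preserves every $A_i$. Its flux vanishes in the coordinates for which $S_i$ is planar. After multiplying by handle shifts, we may therefore assume $k(g)=0$. By Lemma \ref{lem:flux}, $g\in\Map_c(S)\,U_K\subset\Gamma$.
\end{proof}

\section{Surfaces with finitely many ends}\label{sec:rank}

We now prove Theorem \ref{thm:rank}. Let $S=S(n)$ with $n\geq 2$. Flux gives a continuous surjection
\[
G\longrightarrow Q=\Lambda\rtimes\Sym(n).
\]
Applying Lemma \ref{lem:flux} to larger and larger $K$ shows that its kernel is the closure of $\Map_c(S)$, as in \cite{APV}.

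\subsection{Lower bounds}

Since $G$ is not abelian, it needs at least two topological generators.

For $n=3$, index the ends by $\Z/3$, so that permutations are the affine maps $i\mapsto\varepsilon i+c$. The formula
\[
\bigl(k,\ i\mapsto\varepsilon i+c\bigr)\longmapsto\Bigl(\bigl(\textstyle\sum_i ik_i,\ c\bigr),\ \varepsilon\Bigr)
\]
defines a surjective homomorphism $Q\to(\Z/3)^2\rtimes\{\pm1\}$. Two elements of the target either both lie in $(\Z/3)^2$ or generate a group of order at most six. So three generators are needed.

\subsection{A rotation and a shift}

Write each $S_i$ as a chain of \emph{segments} $(i,1),(i,2),\dots$, each identified with a fixed torus with two boundary components. A \emph{block} is a union of three consecutive segments of a chain, and its position is that of its first segment.

For $n=2$, let $S=S_1\cup S_2$ be a bi-infinite chain and put $Y=S$. Let $t$ be the translation by one segment towards the first end. Let $R$ be an involution exchanging $(1,p)$ with $(2,p)$ and inverting $t$.

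For $n\geq 3$, start with a sphere and a rotation $R$ of order $n$. Attach the $S_i$ along the equator, so that $R$ takes $(i,p)$ to $(i+1,p)$. Replace a polar cap by an $R$-invariant compact piece $\Sigma$ of genus $n$, and let $K$ be the full subsurface bounded by the $S_i$. Let $Y$ be a regular neighborhood of the union of $\Sigma$, $S_1$, and a meridian arc joining them. Extend the chain structure of $S_1$ to $Y$, so that $Y$ consists of the segments $(1,p)$ with $p\geq 1-n$. Define $t$ to be the identity on $S_i$ for $i\geq 4$, and to act by
\[
(1,p)\mapsto(2,p+n)\quad(p\geq 1-n),\qquad
(2,p)\mapsto(1,p+1-n)\quad(p\geq 1),
\]
\[
(3,p)\mapsto(3,p-1)\quad(p\geq 2).
\]
The remaining parts of the domain and the range are both tori with $n$ boundary components, so $t$ extends to a homeomorphism of $S$. Note that $t^2$ shifts the chain $Y$ by one segment.

\begin{Lem}\label{lem:blocks}
A subgroup containing $R$ and the mapping class groups of all blocks of $Y$ contains $\Map_c(S)$.
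\end{Lem}

\begin{proof}
By Lemma \ref{lem:glue}, the subgroup contains $\Map_c(Y)$. This settles the case $n=2$.

For $n\geq 3$, it contains $\Map_c(R^jY)$ for all $j$. For each boundary component $d$ of $K$, the group $\Pi(d)$ therefore contains $\pi_1(\Sigma)$. By (P3), it also contains the loops around the other boundary components that reach them through $\Sigma$ and the meridian arcs. Together these loops generate the fundamental group of $K$ with $d$ capped. Moreover, $\Map(\Sigma)$ surjects onto the mapping class group of $K$ with all boundary components capped. By (P1), the subgroup contains $\Map(K)$. Now use Lemma \ref{lem:glue} to add initial portions of the $S_i$, one at a time.
\end{proof}

\subsection{Storing generators in the rotation}

The next proof adapts the sparse commutator argument of Neumann--Neumann \cite{NN}.

\begin{Prop}\label{prop:two}
There is $b\in\Map_c(Y)$ such that $\langle Rb,t\rangle$ contains $R$ and $\Map_c(S)$.
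\end{Prop}

\begin{proof}
The mapping class group of a block is finitely generated. It is perfect because the genus is three \cite{Kor}. So it is generated by finitely many elements
\[
h_r=[[u_r,v_r],w_r],\qquad 1\leq r\leq s.
\]
Let $b$ be the product of copies of $u_r$, $v_r$ and $w_r$, placed in disjoint blocks of $S_1$ at positions $p_r$, $p_r'$ and $p_r''$, to be chosen below. Put $\Gamma=\langle Rb,t\rangle$. Since $R^n=1$, the element $\beta=(Rb)^n\in\Gamma$ consists of one copy of $b$ in each $S_i$.

For an integer $D$, put $\beta_D=t^e\beta t^{-e}$, where $e=D$ if $n=2$, and $e=2D+2n-1$ if $n\geq 3$. If all positions are large compared with $|D|$ and $n$, then $\beta_D$ also consists of one copy of $b$ in each $S_i$, shifted by the following amounts:
\[
\begin{array}{c|cccc}
 & S_1 & S_2 & S_3 & S_i,\ i\geq 4\\ \hline
n=2 & D & -D & & \\
n\geq 3 & D & D+2n-1 & -2D-2n+1 & 0
\end{array}
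\]
We will use the values $D=p_r-p_r'$ and $D'=p_r-p_r''$.

The offset between any two blocks arising in this way is a constant plus a linear form in the $3s$ positions. There are finitely many such forms, and the coefficients of each sum to zero. Choose the positions so that every offset with a nonzero linear part has absolute value at least three. The corresponding blocks then have disjoint interiors. Next add one large constant to all positions, so that the table is valid. This changes neither the offsets nor $D$ and $D'$.

We now compute $[\beta,\beta_D]$. In $S_1$, the only overlap is that of $u_r$ with the shifted copy of $v_r$. It contributes $[u_r,v_r]$ at position $p_r$.

If $n\geq 3$, there is no other contribution. In $S_2$, the only offset with zero linear part is $2n-1>3$. In $S_3$, all offsets have nonzero linear part. In the remaining $S_i$, the elements $\beta$ and $\beta_D$ agree. If $n=2$, there is one more contribution, in $S_2$ at position $p_r'$.

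Take the commutator of the result with $\beta_{D'}$. In $S_1$, the block at $p_r$ meets only the shifted copy of $w_r$. When $n=2$, the block of $S_2$ at $p_r'$ meets nothing, because $q-(p_r-p_r'')-p_r'$ is a nonzero form for every position variable $q$. So in all cases
\[
[[\beta,\beta_D],\beta_{D'}]
\]
is the copy of $h_r$ in the block of $S_1$ at position $p_r$.

Conjugating by powers of $t$, we find that $\Gamma$ contains every $h_r$ in every block of $Y$. Hence it contains the mapping class groups of all these blocks. In particular it contains $b$, and therefore $R$. Lemma \ref{lem:blocks} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
The lower bounds were proved above. By Proposition \ref{prop:two}, the closure of $\langle Rb,t\rangle$ is the full preimage of the subgroup of $Q$ generated by the images of $R$ and $t$.

For $n=2$, the map $R$ exchanges the ends and the flux of $t$ generates $\Lambda$, so this subgroup is $Q$.

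For $n\geq 3$, the maps $R$ and $t$ induce the permutations $(1\,2\,\cdots\,n)$ and $(1\,2)$, which generate $\Sym(n)$. The flux of $t^2$ is $\pm(e_1+e_2-2e_3)$. If $n\geq 4$, the permutations of this vector span $\Lambda$, since
\[
(e_1+e_2-2e_3)-(e_1+e_4-2e_3)=e_2-e_4.
\]
So $Rb$ and $t$ topologically generate $G$. If $n=3$, it suffices to add one handle shift.
\end{proof}

\end{document}
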